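\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[A rigid tangent bundle from two cokernels]{A Rigid Calabi--Yau Tangent Bundle from Two Cokernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
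\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{14J32, 14J60, 14F08}
\keywords{Calabi--Yau threefold, tangent bundle, rigidity, cokernel bundle, spherical twist}

\begin{document}
\begin{abstract}
Wan proved that a free $(\ZZ/2)^3$ quotient of an intersection of four quadrics in $\PP^7$ has a stable and infinitesimally rigid tangent bundle. We give a short proof of this theorem. Rigidity follows by applying one elementary lemma on cokernels to the Euler sequence and then to the conormal sequence. The only calculation is a count of invariant linear and quadratic forms. Stability is obtained without Ricci-flat metrics. The argument also shows that an autoequivalence of the derived category carries the structure sheaf to the cotangent bundle.
\end{abstract}
\maketitle

\section{Introduction}

On a fixed complex manifold $X$, the first-order deformations of the tangent bundle form the space $H^1(X,\End T_X)$. For Calabi--Yau threefolds this space counts certain massless fields in string theory, and the early computations found it to be large \cite{DGKM,EH}. Huybrechts asked whether it can vanish \cite[\S2]{Huy}. Wan recently showed that it can \cite{Wan}. The purpose of this note is to simplify the proof of that result.

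\begin{convention}\label{conv:cy}
We work over $\CC$. As in \cite{Wan}, a smooth connected projective threefold $X$ is \emph{Calabi--Yau} if $K_X\simeq\OO_X$ and $H^1(X,\OO_X)=0$, whatever its fundamental group. A vector bundle $F$ is \emph{rigid} if $\Ext^1(F,F)=H^1(X,\End F)$ vanishes. Note that $F$ is rigid if and only if $F^*$ is.
\end{convention}

\subsection{The rigidity theorem}
We prove the following statement, which is \cite[Theorem~1.2]{Wan}.

\begin{theorem}[Wan]\label{thm:rigid}
The group $G=(\ZZ/2)^3$ acts freely on a smooth intersection $Y\subset\PP^7$ of four diagonal quadrics in such a way that the quotient $X=Y/G$ has the following properties.
\begin{enumerate}
\item[(i)] $X$ is a Calabi--Yau threefold with $\pi_1(X)\simeq(\ZZ/2)^3$.
\item[(ii)] $H^1(X,\End T_X)=0$.
\item[(iii)] $T_X$ is slope-stable for every ample polarization.
\item[(iv)] $h^{1,1}(X)=1$ and $h^{2,1}(X)=9$.
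\end{enumerate}
\end{theorem}

The theorem also refutes a classification proposed by Peternell; see \cite[Question~1.3 and Corollary~1.4]{Wan}.

Our proof starts from sums of line bundles on $X$, which are all rigid, and transports their rigidity along the descended Euler and conormal sequences
\[
0\to\OO_X\to\bigoplus_{i=0}^7L_i\to E\to0,
\qquad
0\to(M^{-1})^{\oplus4}\to E^*\to\Omega_X^1\to0.
\]
Neither injection has moduli. Each $L_i$ has a single section up to scale, and the four components of the second injection form a basis of $\Hom(M^{-1},E^*)$. Lemma~\ref{lem:cokernel} then shows that $E$ is rigid, and next that $\Omega_X^1$ is rigid.

\subsection{Comparison with earlier work and organization}
Quotients of this kind go back to \cite{CHSW,SW} and are classified in \cite{Hua}. We use Wan's equations and Wan's check of smoothness and freeness. The decisive property of the action, that the eight coordinates carry distinct real characters, was also identified in \cite{Wan}.

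The Euler and conormal sequences are the usual tools for computing $H^1(\End T)$ \cite{DGKM,EH,Huy,AMP}. Wan uses them on the cover $Y$. The argument in \cite[\S\S3.2--3.3]{Wan} computes cohomology of $\Omega^1_Y(1)$ and of $\Omega_Y^1\otimes T_{\PP^7}|_Y$, which requires proving that
\[
H^0(Y,\OO_Y(1))\otimes H^1(Y,T_Y(-1))\longrightarrow H^1(Y,T_Y)
\]
is onto. It then determines the $112$-dimensional representation $H^1(Y,\End T_Y)$ and decomposes it into characters. We need none of these steps, and the only cohomology on $Y$ that enters our rigidity proof is that of line bundles. The longer calculation does give more, namely the formulas for other groups in \cite[\S4]{Wan}.

For stability, \cite[\S3.4]{Wan} invokes Yau's theorem, the Beauville--Bogomolov decomposition, and the polystability of Hermite--Einstein bundles. We replace these by the classical exterior-power test associated with Hoppe \cite{Hoppe}. The canonical bundle and the Hodge numbers are read off from the two sequences above, so the residue and Chern class calculations are not needed either.

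Lemma~\ref{lem:cokernel} is of a familiar type. Similar hypotheses occur in Brambilla's work on cokernel bundles \cite{Bra}, and the idea of producing rigid bundles from evaluation maps underlies Mukai's reflections \cite{Muk} and the spherical twists of Seidel--Thomas \cite{ST}. Our contribution is the observation that, on this quotient, both the Euler sequence and the conormal sequence are of that form.

Section~\ref{sec:prelim} lists the standard facts used and proves the lemma. Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}, without using any result of \cite{Wan}. The rest is not needed for that proof. Section~\ref{sec:twists} interprets it in the derived category. Appendix~\ref{sec:igusa} covers the other theorem in the introduction of \cite{Wan}, an independent example of an obstructed tangent bundle; there we only condense Wan's argument.

\section{Homological preliminaries}\label{sec:prelim}

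Besides Serre duality and Hodge symmetry, we use two textbook facts.

\smallskip
\noindent\emph{Complete intersections.}
Let $Y\subset\PP^N$ be a smooth complete intersection of dimension three. Then $\bigoplus_kH^0(Y,\OO_Y(k))$ is the polynomial ring modulo the defining equations, and
\begin{equation}\label{eq:ACM}
H^1(Y,\OO_Y(k))=H^2(Y,\OO_Y(k))=0\qquad(k\in\ZZ);
\end{equation}
see \cite[Exercises~II.8.4 and~III.5.5]{Har}. By the Lefschetz theorems, $Y$ is connected and simply connected, and $\Pic Y$ is generated by $\OO_Y(1)$ \cite[\S3.1]{Laz}.

\smallskip
\noindent\emph{Descent.}
Let a finite group $G$ act freely on a smooth projective variety $Y$. Then $X=Y/G$ is smooth and projective, $p:Y\to X$ is \'etale, and $p^*$ is an exact tensor equivalence from vector bundles on $X$ to $G$-linearized vector bundles on $Y$ \cite[\S7]{Mum}. Since $F=(p_*p^*F)^G$ and taking invariants is exact, $H^j(X,F)=H^j(Y,p^*F)^G$.

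\begin{lemma}\label{lem:cokernel}
Let
\[
0\longrightarrow A\xrightarrow{\ \phi\ }B\xrightarrow{\ \pi\ }C\longrightarrow0
\]
be an exact sequence of vector bundles on a Calabi--Yau threefold. Suppose that
\begin{enumerate}
\item[(a)] $A$ and $B$ are rigid and $\Ext^1(A,B)=0$;
\item[(b)] every morphism $A\to B$ has the form $\beta\phi+\phi\alpha$, with $\alpha\in\Hom(A,A)$ and $\beta\in\Hom(B,B)$.
\end{enumerate}
Then $C$ is rigid.
\end{lemma}

\begin{proof}
By Serre duality, $\Ext^2(B,A)\simeq\Ext^1(A,B)^*=0$. Thus both ends of the exact sequence
\[
\Ext^1(B,B)\longrightarrow\Ext^1(B,C)\longrightarrow\Ext^2(B,A)
\]
vanish, and $\Ext^1(B,C)=0$. Applying $\Hom(-,C)$ now gives an exact sequence
\[
\Hom(B,C)\xrightarrow{\ \circ\,\phi\ }\Hom(A,C)\longrightarrow\Ext^1(C,C)\longrightarrow0.
\]
Any $f:A\to C$ lifts to $B$, because $\Ext^1(A,A)=0$. By (b), $f=\pi(\beta\phi+\phi\alpha)=(\pi\beta)\phi$. So the first arrow is onto, and $\Ext^1(C,C)=0$.
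\end{proof}

\section{Rigidity and stability on the quotient of four quadrics}\label{sec:rigid}

We construct $X$, descend the two sequences to it, and apply the lemma to each.

\subsection{The free quotient}
Let $\chi_0,\dots,\chi_7:G\to\{\pm1\}$ be the eight characters of $G=(\ZZ/2)^3$. For each $g\ne1$, exactly four of them take the value $-1$. In particular, $\chi_0\cdots\chi_7=1$. Let $G$ act on $\PP^7$ and on $\OO(1)$ by $g\cdot x_i=\chi_i(g)x_i$. Define $Y\subset\PP^7$ by the invariant quadrics
\[
q_a=\sum_{i=0}^7i^a x_i^2,\qquad a=0,1,2,3,
\]
where $0^0=1$. Being cut out by four equations, $Y$ is nonempty.

Any four columns of the Vandermonde matrix $(i^a)$ are independent, so a point of $Y$ cannot have fewer than five nonzero coordinates. Hence the Jacobian matrix $(2i^ax_i)$ has rank four along $Y$, and $Y$ is a smooth complete intersection of dimension three. A point of $\PP^7$ fixed by $g\ne1$ lies in an eigenspace of $g$, and so has at most four nonzero coordinates. Thus $G$ acts freely on $Y$. Put $X=Y/G$, with quotient map $p$. As $Y$ is simply connected, $\pi_1(X)\simeq G$.

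\subsection{Line bundles and the two exact sequences}
Every line bundle $L$ on $X$ pulls back to some $\OO_Y(k)$. By \eqref{eq:ACM},
\begin{equation}\label{eq:line}
H^1(X,L)=H^2(X,L)=0\qquad\text{for all }L\in\Pic X.
\end{equation}
Let $L_i$ and $M$ be the descents of $\OO_Y(1)\otimes\chi_i$ and $\OO_Y(2)$. Then
\[
L_i^{\otimes2}\simeq M,\qquad L_0\otimes\dots\otimes L_7\simeq M^{\otimes4}.
\]
Since $\chi_i\chi_j=1$ exactly when $i=j$, taking invariant linear and quadratic forms gives
\begin{equation}\label{eq:sections}
H^0(X,L_i)=\CC x_i,\qquad
H^0(X,M)=\frac{\langle x_0^2,\dots,x_7^2\rangle}{\langle q_0,\dots,q_3\rangle}\simeq\CC^4.
\end{equation}

Let $E$ be the descent of $T_{\PP^7}|_Y$. The character of $\partial/\partial x_i$ is $\chi_i^{-1}=\chi_i$, and the $q_a$ are invariant. The Euler and conormal sequences on $Y$ therefore descend to
\begin{gather}
0\longrightarrow\OO_X\xrightarrow{\ (x_i)\ }\bigoplus_{i=0}^7L_i\longrightarrow E\longrightarrow0,\label{eq:euler}\\
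0\longrightarrow(M^{-1})^{\oplus4}\xrightarrow{\ (dq_a)\ }E^*\longrightarrow\Omega^1_X\longrightarrow0.\label{eq:conormal}
\end{gather}
Taking determinants gives $K_X\simeq M^{\otimes4}\otimes\bigotimes_iL_i^{-1}\simeq\OO_X$. With \eqref{eq:line}, this completes the proof of part~(i).

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
The bundles $E$ and $T_X$ are rigid.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cokernel} to \eqref{eq:euler}. Condition~(a) holds by \eqref{eq:line}, since $A$ and $B$ are sums of line bundles. By \eqref{eq:sections}, every morphism $\OO_X\to\bigoplus_iL_i$ is $(c_ix_i)=\operatorname{diag}(c_i)\,\phi$ for some constants $c_i$, which gives~(b). Hence $E$ and $E^*$ are rigid.

Now dualize \eqref{eq:euler} and tensor with $M$. As $L_i^{-1}\otimes M\simeq L_i$, we get
\begin{equation}\label{eq:twisted}
0\longrightarrow E^*\otimes M\longrightarrow\bigoplus_{i=0}^7L_i\xrightarrow{\ (x_i)\ }M\longrightarrow0.
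\end{equation}
On global sections the last map is $(c_ix_i)\mapsto\sum_ic_ix_i^2$. By \eqref{eq:sections}, this is a surjection $\CC^8\to\CC^4$. Since $H^1(X,L_i)=0$, it follows that
\[
\dim\Hom(M^{-1},E^*)=4,\qquad\Ext^1(M^{-1},E^*)=0.
\]

Apply the lemma to \eqref{eq:conormal}. Condition~(a) holds by \eqref{eq:line}, the rigidity of $E^*$, and the vanishing just proved. The four components $dq_a$ of $\phi$ are linearly independent because $\phi$ is injective, so they form a basis of $\Hom(M^{-1},E^*)$. Every morphism $(M^{-1})^{\oplus4}\to E^*$ is therefore $\phi\alpha$ for a constant $4\times4$ matrix $\alpha$, which gives~(b). Hence $\Omega_X^1$ and its dual $T_X$ are rigid.
\end{proof}

This proves part~(ii).

\subsection{Stability and the Hodge numbers}
Hodge symmetry and \eqref{eq:ACM} give
\begin{equation}\label{eq:forms}
H^0(Y,\Omega_Y^1)=H^0(Y,\Omega_Y^2)=0.
\end{equation}
Let $F\subset T_X$ be a coherent subsheaf of rank $r\in\{1,2\}$. The line bundle $\det F=(\Lambda^rF)^{**}$ injects into $\Lambda^rT_X\simeq\Omega_X^{3-r}$. Its pullback is a subsheaf $\OO_Y(k)\subset\Omega_Y^{3-r}$, which has no sections by \eqref{eq:forms}. Thus $k<0$. For every ample class $H$ on $X$, we obtain
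\[
8\,c_1(F)\cdot H^2=k\,c_1(\OO_Y(1))\cdot(p^*H)^2<0.
\]
Since $c_1(T_X)=0$, this proves part~(iii).

By \eqref{eq:line} and $H^0(X,L_i^{-1})=0$, the sequence \eqref{eq:conormal} and the dual of \eqref{eq:euler} give
\[
H^1(X,\Omega_X^1)\simeq H^1(X,E^*)\simeq H^0(X,\OO_X)=\CC.
\]
Next, \eqref{eq:euler} gives $h^0(X,E)=8-1=7$ and $H^1(X,E)=0$, while $T_X\simeq\Omega_X^2$ has no sections by \eqref{eq:forms}. The dual of \eqref{eq:conormal} therefore yields
\[
0\longrightarrow H^0(X,E)\longrightarrow H^0(X,M)^{\oplus4}\longrightarrow H^1(X,\Omega_X^2)\longrightarrow0.
\]
So $h^{1,1}(X)=1$ and $h^{2,1}(X)=16-7=9$. This proves part~(iv), and Theorem~\ref{thm:rigid} follows.\qed

\section{Spherical twists and the scope of the argument}\label{sec:twists}

By \eqref{eq:line} and Serre duality, every line bundle $L$ on $X$ is spherical: $\Ext^j(L,L)$ is $\CC$ for $j=0,3$ and zero otherwise. By \cite[Theorem~1.2]{ST}, there is then an autoequivalence $\Phi_L$ of $D^b(X)$ that sends $F$ to the cone of the evaluation map $\RHom(L,F)\otimes L\to F$. It is well known that the Euler sequence can be read as such a twist; compare \cite{CK}. On $X$, so can the conormal sequence.

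\begin{proposition}
For the threefold $X$ of Section~\ref{sec:rigid},
\[
\Omega_X^1[1]\simeq\Phi_{M^{-1}}\Phi_{L_7^{-1}}\cdots\Phi_{L_0^{-1}}(\OO_X).
\]
In particular, $\Omega_X^1$ and $\OO_X$ have isomorphic self-$\Ext$ algebras.
\end{proposition}

\begin{proof}
By \eqref{eq:line} and Serre duality, $L_i$ and $M$ have no higher cohomology, and the nontrivial torsion bundles $L_j\otimes L_i^{-1}$, $i\ne j$, have no cohomology at all. For $0\le j\le8$, let $F_j$ be the complex
\[
\bigoplus_{i<j}L_i^{-1}\xrightarrow{\ (x_i)\ }\OO_X
\]
in degrees $-1$ and $0$. For $j\le7$ we have $\RHom(L_j^{-1},F_j)=\CC x_j$, and hence $\Phi_{L_j^{-1}}(F_j)\simeq F_{j+1}$. The first eight twists thus send $F_0=\OO_X$ to $F_8\simeq E^*[1]$. By \eqref{eq:twisted}, $\RHom(M^{-1},E^*)$ is concentrated in degree zero, with basis $dq_0,\dots,dq_3$. Its evaluation map is the injection in \eqref{eq:conormal}, so $\Phi_{M^{-1}}(E^*)\simeq\Omega_X^1$.
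\end{proof}

\begin{remark}
On the cover $Y$, the first application of Lemma~\ref{lem:cokernel} still works, but condition~(b) fails in the second. The reason is that $\Omega^1_{\PP^7}(2)|_Y$ has the $28$ further sections $x_i\,dx_j-x_j\,dx_i$, $i<j$. They account for the value $h^1(Y,\End T_Y)=4\cdot28$ in \cite[Proposition~3.4]{Wan}. The argument therefore does not produce a simply connected example.
\end{remark}

\appendix
\section{The obstructed tangent bundle}\label{sec:igusa}

For completeness we include \cite[Theorem~1.5]{Wan}. The threefold is Igusa's \cite{Igu}, and the proof is Wan's, written in index notation. We claim no new idea here.

\begin{theorem}[Wan]
Some product of three elliptic curves has a free $(\ZZ/2)^2$ quotient $Z$ with the following properties. It is a Calabi--Yau threefold, $T_Z$ is a sum of three pairwise nonisomorphic unitary flat line bundles, and $h^q(Z,\End T_Z)=3,6,6,3$ for $q=0,1,2,3$. With $Z$ fixed, the semiuniversal analytic base of $T_Z$ is the germ at $0$ of
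\[
V(ab,bc,ca,de,ef,fd)\subset\CC^6.
\]
This is a reduced, singular union of nine coordinate two-planes, and some class in $H^1(Z,\End T_Z)$ has nonzero Yoneda square.
\end{theorem}

\begin{proof}
Choose a point $t_i$ of order two on the $i$th curve. The maps
\[
\sigma(z)=(z_1+t_1,-z_2,-z_3),\qquad\tau(z)=(-z_1,z_2+t_2,-z_3+t_3)
\]
are commuting involutions. Each of $\sigma,\tau,\sigma\tau$ is a nonzero translation in one coordinate, so the group they generate acts freely. It acts on $\partial/\partial z_i$ and on $\eta_i=d\bar z_i$ by a character $\psi_i$. Here $\psi_1,\psi_2,\psi_3$ are the three nontrivial characters, and $\psi_1\psi_2\psi_3=1$. Hence the quotient $Z$ is Calabi--Yau, and $T_Z$ is the sum of the flat line bundles defined by the $\psi_i$.

For the flat product metric, the harmonic $\End T_Z$-valued $(0,q)$-forms are the invariant constant matrix-valued forms on the cover. Let $e_{ij}$ be the matrix units, and let $\{i,j,k\}=\{1,2,3\}$. Bases in degrees $0,1,2,3$ are given by
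\[
e_{ii},\qquad\eta_ke_{ij},\qquad(\eta_j\wedge\eta_i)e_{ij},\qquad(\eta_1\wedge\eta_2\wedge\eta_3)e_{ii}.
\]
This gives the four dimensions. Degree zero also shows that the summands of $T_Z$ are pairwise nonisomorphic.

Let $\mathcal H$ be harmonic projection and $\mathcal G$ the Green operator. For a small harmonic form $u$ of degree one, the equation $\beta=u-\bar\partial^*\mathcal G(\beta\wedge\beta)$ has a unique small solution, and by Kuranishi's theorem the equation $\mathcal H(\beta\wedge\beta)=0$ defines the semiuniversal base; see \cite{GM} and \cite[Appendix~A]{Huy}. For $u=\sum_{i\ne j}u_{ij}\eta_ke_{ij}$, the square
\[
u\wedge u=\sum_{i\ne j}u_{ik}u_{kj}\,(\eta_j\wedge\eta_i)e_{ij}
\]
is harmonic, so $\beta=u$. The base is thus defined by the six monomials $u_{ik}u_{kj}$. These are the stated equations, with $(a,b,c)=(u_{12},u_{23},u_{31})$ and $(d,e,f)=(u_{21},u_{13},u_{32})$. Squarefree monomials generate a radical ideal. These six vanish exactly when each triple has at most one nonzero entry, which gives nine planes through the origin. Finally, $u\wedge u$ represents the Yoneda square of $u$, and it is nonzero when $a=b=1$.
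\end{proof}

\end{document}
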